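\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_n(\mathbb{R})}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\tilde}
\newcommand{\an}{A^{(1)}_{n-1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Central Affine Curve Flows from Approximate Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix $n\geq 2$ and write $\p=\p_x$. For $y:\R\to\R^n$, let $y^{(i)}=\p^iy$ and $W(y)=\det(y,y^{(1)},\ldots,y^{(n-1)})$. The smooth curves with $W(\g)=1$ form a space $\M$ on which $SL(n,\R)$ acts. Since
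\begin{equation}\label{abel}
W(y)_x=\det(y,\ldots,y^{(n-2)},y^{(n)}),
\end{equation}
each $\g\in\M$ satisfies a unique equation
$$L\g=0,\qquad L=\p^n-\sum_{i=1}^{n-1}u_i\p^{i-1}.$$
The $u_i$ are its \emph{central affine curvatures}. We collect them in the matrix $\Psi(\g)=u=\sum u_ie_{in}$, which takes values in $V_n=\oplus_{i=1}^{n-1}\R e_{in}$. The matrix $g=(\g,\ldots,\g^{(n-1)})$ is the \emph{moving frame} of $\g$. By \eqref{abel}, every smooth $u$ is a curvature: solve $L\g=0$ with $g(0)=I_n$.

For $j\geq1$ not divisible by $n$, the $j$-th $\an$-KdV flow of Drinfeld and Sokolov \cite{DS} is
\begin{equation}\label{kdv}
u_t=[\p+b+u,\,Z_{j,0}(u)],\qquad b=\sum_{i=1}^{n-1}e_{i+1,i},
\end{equation}
where $Z_{j,0}(u)$ is a matrix of differential polynomials whose definition is recalled in section \ref{hier}. Terng and Wu \cite{TW} introduced the \emph{$j$-th central affine curve flow}
\begin{equation}\label{flow}
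\g_t=gZ_{j,0}(u)e_1 .
\end{equation}
We give a new proof of their main theorem. Solutions are understood to be smooth, with $t$ in an interval containing $0$.

\begin{thm}[\cite{TW}]\label{main}\
\begin{enumerate}
\item[(a)] The right-hand sides of \eqref{flow} are commuting vector fields tangent to $\M$. For $n\geq3$, the second flow is $\g_t=\g_{xx}-\frac2nu_{n-1}\g$.
\item[(b)] The map $\Psi$ induces a bijection from the $SL(n,\R)$-orbits of solutions of \eqref{flow} onto the solutions of \eqref{kdv}.
\item[(c)] Let $\g_0\in\M$, and let $u$ solve \eqref{kdv} with $u(\cdot,0)=\Psi(\g_0)$. Then exactly one solution $\g$ of \eqref{flow} has curvature $u$ and initial value $\g_0$. In particular, its curvatures decay rapidly if $u$ does. If $\g_0$ and $u$ are $2\pi$-periodic in $x$, then so is $\g$.
\end{enumerate}
\end{thm}

The idea is to use the monic differential operator $P_j$ of order $j$ determined by
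\begin{equation}\label{root}
\ord\,(L^j-P_j^{\,n})<(n-1)j .
\end{equation}
It is found in at most $j$ steps by cancelling leading terms. Equations \eqref{kdv} and \eqref{flow} turn out to be
\begin{equation}\label{scalar}
L_t=[P_j,L]\qquad\text{and}\qquad \g_t=P_j\g .
\end{equation}
Part (a) then follows by counting orders and evaluating at $u=0$. Parts (b) and (c) reduce to one linear ordinary differential equation in $t$. The same order count also gives the B\"acklund transformations, the permutability formula and the explicit solutions that make up result (d) of \cite{TW}. We do not treat the Hamiltonian results of that paper.

The proof in \cite{TW} uses a formal series in a loop algebra, a gauge-fixing theorem and a zero-curvature criterion, all quoted from earlier work, and a structure theorem for the matrices $C$ with $[\p+b+u,C]\in V_n$. The arXiv version gives no separate argument for commutativity. The usual scalar theory \cite{Di} rests instead on the calculus of pseudo-differential operators. Here the flows \eqref{scalar} are constructed, and Theorem \ref{main} is proved for them, with differential operators alone and no result from soliton theory. The formal series appears only in Proposition \ref{same}, where we check from its definition that the matrix and scalar equations agree.

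Several ingredients are known. Curve flows for $n=2$ and $n=3$ are due to Pinkall \cite{Pi} and to Calini, Ivey and Mar\'i Beffa \cite{CIM}; the latter also use scalar Lax pairs. Khesin and Soloviev showed that $\g_t=(L^{j/n})_+\g$ implies the Lax equation (\cite[Proposition 10.1]{KS}, see also \cite{NS}), which is one implication in (b). Condition \eqref{root} is an operator version of the approximate roots of Abhyankar and Moh \cite{AM}. Lemma \ref{rigid} is a form of Wilson's uniqueness result for almost commuting operators \cite{Wi}. These operators are computed without fractional powers in \cite{JR}, but their existence is still derived there from fractional powers. Related order estimates for pseudo-differential operators appear in \cite{ZS}. The identification of columns with operators in Proposition \ref{same} comes from \cite{DS}. Exchanging the factors of $L-k$ is Darboux's method, developed for these hierarchies in \cite{Ad} and \cite{TWb}.

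In section \ref{hier} we construct the hierarchy. Theorem \ref{main} is proved in section \ref{curves}. Section \ref{bt}, which is not needed for that proof, treats B\"acklund transformations.

\section{The $\an$-KdV hierarchy via approximate roots}\label{hier}

This section has three steps:
\begin{enumerate}
\item[(i)] construct $P_j$,
\item[(ii)] prove a uniqueness lemma,
\item[(iii)] identify \eqref{kdv} and \eqref{flow} with \eqref{scalar}.
\end{enumerate}

An \emph{operator} is a scalar differential operator in $x$, acting on vectors componentwise, and $\ord 0=-\infty$. An operator $A$ is \emph{local} if its coefficients are differential polynomials in $u$, that is, real polynomials in the $u_i$ and their $x$-derivatives. We then write $A|_0$ for its value at $u=0$. We use two elementary facts.

\begin{enumerate}
\item[(F1)] If $W(y)$ is nowhere zero, then an operator of order less than $n$ that kills $y$ is zero. If also $Ly=0$, then every $\R^n$-valued solution of $Lz=0$ is $z=ay$ for a matrix $a$ independent of $x$.
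\item[(F2)] If $f$ is a differential polynomial with $f|_0=0$ and $f(u)_x=0$ for all $u$, then $f=0$.
\end{enumerate}
The first holds because $y,\ldots,y^{(n-1)}$ is a basis at each point and the components of $y$ are a basis of $\ker L$. For the second, take $u$ with any prescribed finite jet at $x=0$ and vanishing near $x=1$.

\begin{lem}\label{count}
Let $P,Q$ be monic operators of order $j$, and let $A$ be any operator. If $PA-AQ$ has leading term $f\p^m$, then $P^nA-AQ^n$ has leading term $nf\p^{m+(n-1)j}$. If the first operator is zero, so is the second.
\end{lem}

\begin{proof}
We have $P^nA-AQ^n=\sum_{i=0}^{n-1}P^i(PA-AQ)Q^{n-1-i}$.
\end{proof}

\begin{prop}\label{exist}
For each $u$ and each $j\geq1$, exactly one monic operator $P_j$ of order $j$ satisfies \eqref{root}. It is local, $P_j|_0=\p^j$, and
\begin{equation}\label{almost}
\ord\,[P_j,L]\leq n-2 .
\end{equation}
\end{prop}

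\begin{proof}
Start with $P=\p^j$. As long as \eqref{root} fails, $L^j-P^n$ has a leading term $f\p^{m+(n-1)j}$ with $0\leq m<j$. Replace $P$ by $P+\frac1nf\p^m$. By Lemma \ref{count} with $A=1$, this lowers the order of $L^j-P^n$. Each step keeps $P$ local with $P|_0=\p^j$, since $f|_0=0$. This proves existence.

If $P$ and $Q$ both satisfy \eqref{root}, then $\ord(P^n-Q^n)<(n-1)j$, so $P=Q$ by the same lemma.

Finally, $[P_j^n,L]=[P_j^n-L^j,L]$ has order at most $(n-1)j+n-2$, because leading terms cancel in a commutator. Lemma \ref{count} with $A=L$ and $P=Q=P_j$ gives \eqref{almost}.
\end{proof}

The differential part of $L^{j/n}$ satisfies \eqref{root}, so $L_t=[P_j,L]$ is the usual Gelfand--Dickey flow. We will not use this.

\begin{eg}\label{low}
The procedure gives $P_1=\p$, $P_2=\p^2-\frac2nu_{n-1}$, and
$$P_3=\p^3-\frac3nu_{n-1}\p-\frac3nu_{n-2}+\frac{3(n-3)}{2n}(u_{n-1})_x,$$
where $u_0=0$ if $n=2$.
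\end{eg}

\begin{lem}\label{rigid}
If $F$ is local, $F|_0=0$, and $\ord\,[F,L]\leq n-2$ for all $u$, then $F=0$.
\end{lem}

\begin{proof}
Suppose $F$ has leading term $f\p^m$. The coefficient of $\p^{m+n-1}$ in $[L,F]$ is $nf_x$, so $f_x=0$. Then $f=0$ by (F2), a contradiction.
\end{proof}

We now recall what $Z_{j,0}$ means (\cite{DS}, \cite[section 2]{TW}). Put $J=b+\la e_{1n}$ and $\nabla=\p+J+u$. Let $Y$ be the Laurent series in $\la^{-1}$, with matrices of differential polynomials as coefficients, such that
$$[\nabla,Y]=0,\qquad Y^n=\la I_n,\qquad Y|_0=J.$$
Write $Y^j=(Y^j)_++(Y^j)_-$, where $(Y^j)_+$ is the polynomial part in $\la$. Then $Z_j=(Y^j)_+-\zeta_j$ and $Z_{j,0}=Z_j|_{\la=0}$. Here $\zeta_j$ is the strictly upper triangular matrix of differential polynomials for which
$$\rho:=[\p+b+u,Z_{j,0}]\in V_n .$$

\begin{prop}\label{same}
Equations \eqref{kdv} and \eqref{flow} are the two equations \eqref{scalar}.
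\end{prop}

\begin{proof}
The polynomial $[\nabla,Z_j]=-[\nabla,(Y^j)_-+\zeta_j]$ has no positive powers of $\la$, since $[e_{1n},\zeta_j]=0$. Hence $[\nabla,Z_j]=\rho$.

By repeated division, every operator is uniquely a finite sum $\sum a_{ik}\p^{i-1}L^k$ with $1\leq i\leq n$ and $k\geq0$. Identify it with the column $\sum a_{ik}\la^ke_i$. Then $\la$ acts as right multiplication by $L$, and $\nabla$ as left multiplication by $\p$. Let $P$ be the local operator $Z_je_1$. The first $n-1$ columns of $[\nabla,Z_j]=\rho$ say that $Z_je_{i+1}=\nabla(Z_je_i)$. So
\begin{equation}\label{columns}
Z_je_i=\p^{i-1}P,\qquad 1\leq i\leq n .
\end{equation}
The last column says that
$$\rho e_n=\p^nP-\sum_{i=1}^{n-1}u_i\p^{i-1}P-PL=[L,P].$$
As $\rho\in V_n$, this operator has order at most $n-2$. Also $P|_0=J^je_1=\p^j$. Lemma \ref{rigid}, applied to $P-P_j$, gives $P=P_j$.

Since $u_te_n=-L_t$, the equation $u_t=\rho$ is $L_t=[P_j,L]$. Since $L\g=0$, only the terms of $P$ with $k=0$ contribute to $P\g$, and so $P_j\g=gZ_{j,0}e_1$.
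\end{proof}

\section{Central affine curve flows and their curvatures}\label{curves}

Here we prove Theorem \ref{main} in the form \eqref{scalar}. Part (a) consists of Propositions \ref{tangent} and \ref{commute} and Example \ref{low}. Parts (b) and (c) are Theorem \ref{corr} and Corollary \ref{cauchy}. When $j$ is fixed we write $P=P_j$.

\begin{prop}\label{tangent}
The vector field $P\g$ is tangent to $\M$, that is, $dW_\g(P\g)=0$.
\end{prop}

\begin{proof}
Let $w=dW_\g(P\g)$. Then $w=\tr C$, where $(P\g,\ldots,\p^{n-1}P\g)=gC$. Eliminating higher derivatives by $L\g=0$ shows that the entries of $C$ are differential polynomials and that $C|_0=b^j$. So $w|_0=0$.

The curve $\g_\epsilon=\g+\epsilon P\g$ satisfies $(L+\epsilon[P,L])\g_\epsilon=O(\epsilon^2)$. By \eqref{almost}, the operator on the left is $\p^n$ plus terms of order at most $n-2$. Thus \eqref{abel} gives $W(\g_\epsilon)_x=O(\epsilon^2)$, that is, $w_x=0$. By (F2), $w=0$.
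\end{proof}

For any variation $\delta\g$ tangent to $\M$, differentiating $L\g=0$ gives
\begin{equation}\label{key}
L(P\g-\delta\g)=(\delta L-[P,L])\g .
\end{equation}
The operator $\delta L-[P,L]$ has order at most $n-2$, so (F1) applies to it.

\begin{prop}\label{commute}
The vector fields $P_i\g$ and $P_j\g$ commute.
\end{prop}

\begin{proof}
Let $\delta_j$ be the derivative along $P_j\g$. By \eqref{key} and (F1), $\delta_jL=[P_j,L]$. The product rule and the Jacobi identity give
$$[\delta_i,\delta_j]\g=F\g,\qquad [\delta_i,\delta_j]L=[F,L],$$
where $F=\delta_iP_j-\delta_jP_i+[P_j,P_i]$ is local. The two top coefficients of $L$ are constant, so $\ord\,[F,L]\leq n-2$. At $u=0$, the operators $P_i,P_j,L$ are powers of $\p$. So $\delta_iu$ and $\delta_ju$ vanish there, and $F|_0=0$. By Lemma \ref{rigid}, $F=0$.
\end{proof}

\begin{thm}\label{corr}
If $L_t=[P,L]$, then the solutions of $\g_t=P\g$ on $\M$ with curvature $u$ form exactly one $SL(n,\R)$-orbit. Conversely, the curvature of any solution of $\g_t=P\g$ satisfies $L_t=[P,L]$.
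\end{thm}

\begin{proof}
Suppose $L_t=[P,L]$. Let $\beta(\cdot,t)\in\M$ be the curve with curvature $u(\cdot,t)$ whose frame at $x=0$ is $I_n$. It depends smoothly on $t$. By \eqref{key}, $L(P\beta-\beta_t)=0$, so (F1) gives
$$P\beta-\beta_t=a(t)\beta$$
for a smooth matrix $a(t)$. Both $P\beta$ and $\beta_t$ are tangent to $\M$, so $\tr a=dW_\beta(a\beta)=0$.

By (F1), the families in $\M$ with curvature $u$ are the $\g=c(t)\beta$ with $c(t)\in SL(n,\R)$. For these,
$$P\g-\g_t=(ca-c_t)\beta .$$
Hence $\g$ is a solution if and only if $c_t=ca$. This linear equation preserves $\det c$. Its solutions in $SL(n,\R)$ exist on the whole time interval and form one orbit under left multiplication by constants.

For the converse, apply (F1) to \eqref{key} with $\delta=\p_t$.
\end{proof}

\begin{cor}[Cauchy problems]\label{cauchy}
Theorem \ref{main}{\rm (c)} holds.
\end{cor}

\begin{proof}
By (F1), $SL(n,\R)$ acts simply transitively on the curves with curvature $u(\cdot,0)$. So exactly one member $\g$ of the orbit in Theorem \ref{corr} starts at $\g_0$. In the periodic case, $\g(x+2\pi,t)$ is a solution with the same curvature and initial value, and therefore equals $\g(x,t)$.
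\end{proof}

This completes the proof of Theorem \ref{main}.

\section{B\"acklund transformations}\label{bt}

In \cite{TW}, B\"acklund transformations (BTs) of curves are deduced from the results of \cite{TWb}, which rest on a loop group factorization. We obtain them from Lemma \ref{count}. Since BTs can create poles, we work on an open rectangle in the $(x,t)$-plane, where the arguments above apply unchanged.

Put $T=\p_t-P$, so that \eqref{kdv} reads $[T,L]=0$, and fix a solution $u$. By \eqref{columns}, the frames of $u$, that is, the solutions of $E^{-1}E_x=J+u$ and $E^{-1}E_t=Z_j$, are the matrices $E=(y,\ldots,y^{(n-1)})$ with
\begin{equation}\label{eigen}
Ly=\la y,\qquad Ty=0,\qquad W(y)\neq0 .
\end{equation}
The construction in Theorem \ref{corr}, applied to $L-\la$, extends each solution $\g$ of \eqref{flow} with curvature $u$ to such a $y$, smooth in $\la\in\R$, with $y|_{\la=0}=\g$.

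A BT is given by an operator $D=\p+h$ that intertwines $L,T$ with the operators $\ti L,\ti T$ of another solution $\ti u$:
\begin{equation}\label{inter}
LD=D\ti L,\qquad TD=D\ti T .
\end{equation}
(The matrix $f_{u,h}$ of \cite{TW} expresses $y=D\ti y$ as $E=\ti Ef_{u,h}$.) Let $*$ denote the formal adjoint, so that $T^*=-\p_t-P^*$. If \eqref{inter} holds, then the commuting operators $L^*$ and $T^*$ preserve $\ker D^*$, which is a line for each $t$. A generator $\psi$ can be rescaled by a function of $t$ so that $T^*(\psi)=0$, and its $L^*$-eigenvalue is then constant. Thus $h=\psi_x/\psi$, where $\psi$ is nowhere zero and
\begin{equation}\label{adj}
L^*(\psi)=k\psi,\qquad T^*(\psi)=0
\end{equation}
for a constant $k$. This is the linear form of the system $({\rm BT})_{u,k}$ of \cite{TW}. We show that it is also sufficient.

\begin{thm}\label{darboux}
Let $\psi$ be a nowhere zero solution of \eqref{adj}, and $h=\psi_x/\psi$. Then $L=DB+k$ for a monic operator $B$ of order $n-1$, and $\ti L=BD+k$ defines a solution $\ti u=h*u$ of \eqref{kdv} satisfying \eqref{inter}. If $y$ satisfies \eqref{eigen}, then
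$$\ti LBy=\la By,\qquad \ti TBy=0,\qquad W(By)=(k-\la)^{n-1}W(y).$$
\end{thm}

\begin{proof}
Since $D^*(\psi)=0$, dividing an operator $A$ on the left by $D$ leaves the remainder $A^*(\psi)/\psi$. Hence
$$L=DB+k,\qquad P=DS+r,\qquad r=-\psi_t/\psi .$$
The operators $BD$ and $DB$ have the same coefficient of $\p^{n-1}$. So $\ti L$ is the operator of some $\ti u$, and $LD=D\ti L$.

Put $\ti P=SD+r$. Then $PD-D\ti P=-r_x=h_t$ has order at most $0$. By \eqref{root} and Lemma \ref{count},
$$D(\ti L^j-\ti P^n)=(L^j-P^n)D+(P^nD-D\ti P^n)$$
has order at most $(n-1)j$. So $\ti P$ satisfies \eqref{root} for $\ti L$, and $\ti T=\p_t-\ti P$. The identity $PD-D\ti P=h_t$ now reads $TD=D\ti T$. Cancelling $D$ in
$$D[\ti T,\ti L]=[T,L]D=0,\qquad D(\ti TB-BT)=[T,L-k]=0$$
shows that $\ti u$ is a solution and that $\ti TB=BT$. Also $\ti LB=BL$.

A Wronskian is unchanged when each $\p^i$ is replaced by a monic operator of order $i$. Using $1,D,\p D,\ldots,\p^{n-2}D$ and $DBy=(\la-k)y$, we get
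\[
W(By)=(\la-k)^{n-1}\det(By,y,\ldots,y^{(n-2)})=(k-\la)^{n-1}W(y).\qedhere
\]
\end{proof}

Taking $\la=0$ gives \cite[Theorem 4.2]{TW}:

\begin{cor}[BT with $k\neq0$]
Let $\g$ solve \eqref{flow} with curvature $u$, let $k\neq0$, and let $d(k)$ be a constant matrix of determinant $(-1)^nk$. Then $h*\g=-k^{-1}d(k)B\g$ solves \eqref{flow} and has curvature $h*u$.
\end{cor}

The next theorem constructs $\psi$ from $y$ and also covers $k=0$.

\begin{thm}[BT with arbitrary $k$]\label{anyk}
Let $y$ extend $\g$ as in \eqref{eigen}, let $k\in\R$, and put $y_k=y|_{\la=k}$. Given a constant $c=(c_1,\ldots,c_{n-1},-1)^t$, write $c=\sum_{i=1}^nv_iy_k^{(i-1)}$ and put $A_c=b+\sum_{i=1}^{n-1}c_ie_{i+1,n}$. Then the following hold where $v_n\neq0$.
\begin{enumerate}
\item[(i)] The function $\psi=v_n$ solves \eqref{adj}, and $h=-v_{n-1}/v_n$.
\item[(ii)] The map $\ti y=(e_{1n}+(\la-k)^{-1}A_c)By$ extends smoothly to $\la=k$, satisfies \eqref{eigen} for $h*u$, and has $W(\ti y)=W(y)$.
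\end{enumerate}
Hence $\ti\g=\ti y|_{\la=0}$ solves \eqref{flow}. For $k=0$ it is $\ti\g=e_{1n}B\g+A_cB(\p_\la y)|_{\la=0}$.
\end{thm}

\begin{proof}
Let $V=\sum v_i\p^{i-1}$, so that $Vy_k=c$. The operator $\p V-\psi(L-k)$ has order less than $n$ and kills $y_k$. By (F1),
\begin{equation}\label{V}
\p V=\psi(L-k).
\end{equation}
The coefficient of $\p^{n-1}$ gives $\psi_x=-v_{n-1}$. Applying the adjoint of \eqref{V} to $1$ gives $L^*(\psi)=k\psi$.

Next write $\psi P=\p G+P^*(\psi)$ by division. The $t$-derivative of \eqref{V} becomes
$$\p\,\big(V_t+VP-G(L-k)\big)=\big(\psi_t+P^*(\psi)\big)(L-k).$$
So the operator in parentheses on the left has order less than $n$. It sends $y_k$ to $(Vy_k)_t=0$, and hence is zero. This proves (i).

By \eqref{V}, $B=\psi^{-1}V$. Thus $A_cBy_k=\psi^{-1}A_cc=0$, and $\ti y$ is smooth at $\la=k$. The matrix $e_{1n}+(\la-k)^{-1}A_c$ is independent of $x,t$ and has determinant $(k-\la)^{1-n}$. So (ii) follows from Theorem \ref{darboux} and continuity.
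\end{proof}

The formula for $k=0$ is that of \cite[Theorem 4.3]{TW}, up to the factor $(-1)^{n-1}I_n\in SL(n,\R)$.

\begin{thm}[Permutability]
For $i=1,2$, let $\psi_i$ be a nowhere zero solution of \eqref{adj} with constant $k_i$, and let $h_i=(\psi_i)_x/\psi_i$. Suppose $h_1-h_2$ is nowhere zero, and put
$$\ti h_i=h_i+s,\qquad s=\frac{(h_1-h_2)_x}{h_1-h_2}.$$
Then $\ti h_2$ defines a BT of $h_1*u$ with constant $k_2$, and $\ti h_1$ defines a BT of $h_2*u$ with constant $k_1$. Moreover, $\ti h_2*(h_1*u)=\ti h_1*(h_2*u)$. If $k_1k_2\neq0$ and $d(k_1),d(k_2)$ commute, then also
$$\ti h_2*(h_1*\g)=\ti h_1*(h_2*\g).$$
For other choices of $d(k_i)$, the two sides differ by an element of $SL(n,\R)$.
\end{thm}

\begin{proof}
Let $D_i=\p+h_i$ and $\ti D_i=\p+\ti h_i$. By the adjoint of \eqref{inter}, $D_1^*(\psi_2)=(h_1-h_2)\psi_2$ solves \eqref{adj} for $h_1*u$ and $k_2$. Its logarithmic $x$-derivative is $\ti h_2$. The same holds with the indices exchanged. Let $B_i,\ti B_i$ be the corresponding operators from Theorem \ref{darboux}. We have
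$$D_1\ti D_2-D_2\ti D_1=(h_2-h_1)_x+(h_1-h_2)s=0 .$$
Call the common product $M$. Both twice transformed operators $\hat L$ satisfy $LM=M\hat L$, so they agree. Also
$$M\ti B_2B_1=(L-k_2)(L-k_1)=M\ti B_1B_2 .$$
So $\ti B_2B_1=\ti B_1B_2$, which gives the statements about curves.
\end{proof}

\begin{eg}[Explicit solutions]
For $u=0$, the map $y=\exp(xJ+tJ^j)e_1$ satisfies \eqref{eigen} with $W(y)=1$. Theorem \ref{anyk} produces a new $y$ from an old one by algebra and differentiation, so it can be repeated any number of times, with new parameters $k$ and $c$ at each step. The Taylor coefficients of the initial $y$ at $\la=0$ are polynomials in $x,t$. Taking $k=0$ at every step therefore gives rational solutions of \eqref{flow}.
\end{eg}

\end{document}
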